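# Convergence without compact support for semilinear and quasilinear heat equations on $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bounded nonnegative solutions of $m(u)u_t=\Delta u+f(u)$ on $\mathbb R^N$ with $f(0)=0>f'(0)$. We show that the reflection inequality, classical for compactly supported data, holds at large times and above any fixed positive level for all data that are small at infinity. We deduce that, for $N\ge2$ and generic $f$, every such solution converges to a single steady state. For solutions that do not spread, no further assumption on $f$ or $N$ is needed. This answers Feireisl's question on multi-bump asymptotics. It also gives sharp threshold theorems without symmetry or compact support.

## 1. Introduction

We consider nonnegative classical solutions of
$$m(u)u_t=\Delta u+f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0, \tag{1}$$
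under the standing hypothesis
$$m,f\in C^1([0,\infty)),\qquad m>0,\qquad f(0)=0>f'(0).$$
The results are new already for $m\equiv1$. The form (1) also covers all equations
$$w_t=a(w)\Delta w+b(w)|\nabla w|^2+g(w)$$
with $C^1$ coefficients, $a>0$ and $g(0)=0>g'(0)$. Indeed, put $u=G(w)$, where $G(0)=0$ and $G'(w)=\exp\int_0^w b/a$. Then $m\circ G=1/a$ and $f\circ G=G'g/a$. An example is the equation of Squassina and Watanabe [SW],
$$w_t-\Delta w-w\Delta(w^2)+w=w^p. \tag{2}$$

Let $F(s)=\int_0^sf$ and $\beta=\inf\{s>0:f(s)\ge0\}\in(0,\infty]$. We call $u_0\ge0$ *admissible* if it is bounded, uniformly continuous, and
$$\limsup_{|x|\to\infty}u_0(x)<\beta .$$
This includes all nonnegative elements of $C_0(\mathbb R^N)$, the continuous functions tending to zero at infinity. A *bounded solution* is a global, uniformly bounded one. A *ground state based at $\gamma$* is a solution $\varphi>\gamma$ of $\Delta\varphi+f(\varphi)=0$ that tends to $\gamma$ at infinity. When no base is mentioned, it is $0$.

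The basic question is whether every bounded solution converges to one steady state. The main obstruction is loss of compactness. A solution might drift away, split into receding bumps, or leave a pattern behind a front.

### Previous results

Except for [SW], these results concern $m\equiv1$.

* **Compact support or assumed localization.** Convergence for compactly supported data was proved for special $f$ in [FPe, CDE]. For general $f$ with $f'(0)<0$, it was proved in [BJP, FP] for solutions that decay in $x$ uniformly in $t$. Du and Poláčik [DP] proved locally uniform convergence of all bounded solutions with compactly supported data, assuming $f\in C^{1,\alpha}$ and nondegeneracy of certain zeros of $f$. Poláčik [P1] proved sharp thresholds for such data. Compact support is what starts the moving plane argument of Jones [J].
* **One space variable.** Compact support was removed for $N=1$ by Matano and Poláčik [MP], and for radial solutions in [MZ, P2].
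* **General data in higher dimensions.** Feireisl [Fe] obtained a decomposition into ground states along sequences of times, and asked whether several bumps can occur. Restrepo [R] recently gave a partial answer, with an exponential rate of convergence. He assumes $N\ge3$, $u_0\in H^1$, a unique and nondegenerate ground state, $f(s)\ge f'(0)s$ on its range, and convexity of $f$ near $0$. Risler [Ri] proved relaxation for non-invading solutions of gradient systems. Du and Matano [DM] described the fronts of solutions that are assumed to converge to a stable constant.
* **Equation (2).** For $3\le p<(3N+2)/(N-2)_+$, [SW] proves convergence assuming uniform spatial decay. That decay, and a threshold theorem, are obtained there for $N\ge2$ and radially nonincreasing $C_c^\infty$ data.

### New results

**Theorem 1 (reflection principle).** *Let $u$ be a bounded solution of (1) with admissible datum. For every $\theta>0$ there are $R,T>0$ such that*
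$$u(y,t)\ge u(x,t)\quad\text{whenever}\quad t\ge T,\quad u(x,t)\ge\theta,\quad |x|^2-|y|^2\ge2R|x-y| .$$

The last condition says that the bisecting hyperplane of $x$ and $y$ separates $x$ from $B_R$. It holds whenever $|y|\le|x|-2R$. Thus for $s\ge\theta$ and $t\ge T$, the set $\{u(\cdot,t)\ge s\}$ lies between two concentric balls whose radii differ by at most $2R$. Nothing is assumed about the shape of $f$ away from $0$.

Define
$$\Gamma=\{s\ge0: f(s)=0,\ F\le F(s)\text{ on }[0,s]\},\qquad \gamma=\lim_{\rho\to\infty}\ \sup_{|x|\ge\rho,\ t\ge\rho}u(x,t).$$

**Theorem 2 (convergence).** *Let $u$ be a bounded solution of (1) with admissible datum.*

*(a) We have $\gamma\in\Gamma$. If $\sup_{t\ge1}\|u(t)\|_{L^q}<\infty$ for some $q<\infty$, then $\gamma=0$.*

*(b) If $\gamma=0$, then $u(\cdot,t)$ converges uniformly on $\mathbb R^N$ to $0$ or to a single ground state.*

*(c) Let $\gamma>0$ and $f'(\gamma)\ne0$. If $N=1$, assume also that $F<F(\gamma)$ on $[0,\gamma)$. Then $u(\cdot,t)$ converges locally uniformly to $\gamma$ or to a single ground state based at $\gamma$.*

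*In particular, if $N\ge2$ and $f'\ne0$ on $\Gamma$, every bounded solution with admissible datum converges to a steady state.*

The data may have infinite energy. The ground states may be degenerate and may form continua. Parts (a) and (b) exclude multi-bump behaviour of bounded solutions that are bounded in $H^1$, for every $N$ and every $f$ satisfying the standing hypothesis. For (2) we have $\Gamma=\{0\}$, so all bounded solutions with admissible data converge uniformly, for all $p>1$ and $N\ge1$.

**Theorem 3 (sharp thresholds).** *Let $N\ge1$ and $0\le\phi\in C_0(\mathbb R^N)$, $\phi\not\equiv0$. Consider the solution with datum $\lambda\phi$, $\lambda>0$, of one of the following equations.*

*(A) $u_t=\Delta u+f(u)$, where $f<0$ on $(0,\beta)\cup(1,\infty)$, $f>0$ on $(\beta,1)$, $f'(0),f'(1)<0$ and $F(1)>0$.*

*(B) $u_t=\Delta u-u+u^p$, where $1<p<(N+2)/(N-2)_+$.*

*(C) Equation (2), where $1<p<(3N+2)/(N-2)_+$ and, in addition, $\phi\in H^1$.*

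*There is $\lambda_*\in(0,\infty]$, finite in (B) and (C), with the following properties. For $\lambda<\lambda_*$ the solution tends to $0$ uniformly. For $\lambda=\lambda_*$ it converges uniformly to a ground state. For $\lambda>\lambda_*$ it tends to $1$ locally uniformly in (A), and blows up in finite time in (B) and (C).*

The hypothesis $f'(0)<0$ cannot be weakened to $f'(0)\le0$. For $f(u)=u^p$ with suitable $p$ and $N$, there are bounded localized positive solutions that do not converge [PY]. We do not treat $f'(0)>0$, or convergence when $\gamma>0$ is a degenerate zero.

## 2. Preliminaries

With $\Phi(s)=\int_0^sm$, equation (1) reads $\Phi(u)_t=\Delta u+f(u)$. It is uniformly parabolic on bounded ranges of $u$. We use its standard theory [LSU, V]:

* local well-posedness, with continuous dependence in $C_0$ and continuation while the solution is bounded;
* comparison with weak sub- and supersolutions, and preservation of radial monotonicity;
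* the energy inequality for data in $H^1\cap L^\infty$.

In Sections 2–5, $u$ is a fixed bounded solution with admissible datum, and $M=\sup u$. After changing $m$ and $f$ outside $[0,M+1]$, we may assume that they are bounded in $C^1(\mathbb R)$ and that $0<m_0\le m\le m_1$. When comparing $u$ with a barrier in these sections, we regard $m(u(x,t))$ as a given coefficient.

By the Krylov–Safonov and Schauder estimates [L], $u$ is bounded in $C^{2+\alpha,1+\alpha/2}(\mathbb R^N\times[1,\infty))$ for some $\alpha>0$.

**Lemma 1.** *There are $C,\kappa,c_*>0$ such that for $t\ge2$:*

*(a) $u(x,t)\le Ce^{-\kappa t}$ if $|x|\ge c_*t$;*

*(b) $u(x,t)-u(y,t)\le C\sqrt{u(x,t)}\,\min\{1,|x-y|\}$;*

*(c) $|u_t|\le u/\tau+C\tau^{\alpha/2}$ for every $\tau\in(0,1]$.*

*Proof.* (a) Choose $\beta_0>0$, $R_0$ and $\kappa>0$ such that $u_0\le\beta_0$ outside $B_{R_0}$ and $f(s)\le-\kappa m_1s$ on $[0,\beta_0]$. Let $c=(1+\|f'\|_\infty)/m_0$. For every unit vector $\nu$, the function
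$$\beta_0e^{-\kappa t}+Me^{R_0+ct-x\cdot\nu}$$
is a supersolution that dominates $u_0$. Take $\nu=x/|x|$ and $c_*=c+\kappa$.

(b) Since $u\ge0$, we have $|\nabla u|^2\le2\|D^2u\|_\infty u$, so $\sqrt u$ is uniformly Lipschitz in $x$. For $a\ge b\ge0$, use $a-b\le\min\{a,\,2\sqrt a(\sqrt a-\sqrt b)\}$.

(c) Expand $0\le u(x,t\pm\tau)\le u\pm\tau u_t+C\tau^{1+\alpha/2}$. ∎

## 3. Proof of Theorem 1

As in Fife and McLeod [FM], we trade an exponentially small error for a finite shift. There are two new ingredients. First, the error is allowed only where $u$ is small. Second, all hyperplanes are treated at once by doubling the variables. A Lagrange multiplier then controls the full gradient, and no lower bound on $|\nabla u|$ is needed.

**Step 1: the auxiliary function.** It suffices to treat small $\theta$. By Lemma 1(c), we may assume that for some $k>0$
$$f'\le-2k\ \text{ on }[0,\theta],\qquad 2\|m'\|_\infty|u_t|\le k\ \text{ wherever }u\le\theta,\ t\ge2. \tag{3}$$
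Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,\theta/2]$ and $\chi=0$ on $[\theta,\infty)$. Fix $0<\delta<\min\{\kappa/2,k/m_1\}$ and put
$$\varepsilon(t)=e^{-\delta t},\qquad h(\rho)=1-e^{-\rho},\qquad R(t)=c_*T+\int_T^t\sqrt{\varepsilon(s)}\,ds .$$
Then $\frac12\min\{1,\rho\}\le h\le\min\{1,\rho\}$ and $0<h'=-h''\le1$. The time $T\ge2$ will be large. The constants $C$ below do not depend on $T$.

For $x\ne y$ let
$$d(x,y)=\frac{|x|^2-|y|^2}{2|x-y|},\qquad \mathcal D=\{(x,y,t):t\ge T,\ x\neq y,\ d(x,y)\ge R(t)\}.$$
On $\mathcal D$ we have $|y|<|x|$ and $d\le|x|$. We claim that
$$Z(x,y,t):=u(x,t)-u(y,t)-\varepsilon(t)\,h(|x-y|)\,\chi(u(x,t))\le0\quad\text{on }\mathcal D .$$
This gives the theorem, with $R=\lim_{t\to\infty}R(t)<\infty$.

If $T$ is large and $|x|\ge c_*t$, then Lemma 1 gives $\chi(u(x,t))=1$ and
$$Z\le(Ce^{-\kappa t/2}-\varepsilon)h\le0.$$
This covers all points of $\mathcal D$ with $t=T$.

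Suppose that $Z>0$ at some point of $\mathcal D$, at time $T'$. Fix $\Lambda$ with
$$m_0\Lambda>\|f'\|_\infty+\|m'\|_\infty\sup_{t\ge2}\|u_t(t)\|_\infty .$$
The set $\mathcal D\cap\{Z>0,\ t\le T'\}$ is bounded, and $Z\le C|x-y|$. Hence $e^{-\Lambda t}Z$ attains a positive maximum over $\mathcal D\cap\{t\le T'\}$. At a maximum point $(x,y,t)$ we have $t>T$ and $|x|<c_*t$. Write
$$\rho=|x-y|,\quad \nu=\frac{x-y}{\rho},\quad a=u(x,t),\quad b=u(y,t),\quad \xi=\nabla u(x,t).$$
Below, $h$ and its derivatives are evaluated at $\rho$, and $\chi$ and its derivatives at $a$. Set $A=1-\varepsilon h\chi'$. For large $T$ we have $1\le A\le2$. Also $a-b=Z+\varepsilon h\chi>0$.

**Step 2: first-order conditions.** We have $d=x\cdot\nu-\rho/2$ and $\nabla_xd=(x-d\nu)/\rho$. Therefore
$$\nu\cdot\nabla_xd=\tfrac12,\qquad |\nabla_xd|\le2|x|/\rho .$$
Keep $y$ fixed. The constraints $d\ge R(t)$ and $t\le T'$ have linearly independent gradients in $(x,t)$. So there is a multiplier $\mu\ge0$ such that
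$$\nabla_xZ=A\xi-\varepsilon h'\chi\,\nu=-\mu\nabla_xd,\qquad Z_t\ge\Lambda Z+\mu\sqrt\varepsilon . \tag{4}$$
Since $A\ge1$ and $h\le\min\{1,\rho\}$, the first relation gives
$$|\xi\cdot\nu|\le\varepsilon h'\chi+\mu,\qquad h|\xi|\le\varepsilon h'\chi+2c_*t\mu . \tag{5}$$

**Step 3: second-order condition.** Let $\sigma$ be the reflection in the hyperplane $\{z\cdot\nu=d\}$, so that $\sigma x=y$. For $z$ near $x$ we have $d(z,\sigma z)=d$ and $|z-\sigma z|=2(z\cdot\nu-d)$. Thus $z\mapsto Z(z,\sigma z,t)$ has a local maximum at $x$. Its Laplacian there is nonpositive, which means
$$A\Delta u(x,t)-\Delta u(y,t)\le\varepsilon Q,\qquad Q:=-4h'\chi+4h'\chi'\,\xi\cdot\nu+h\chi''|\xi|^2 .$$
By (5) and the boundedness of $\nabla u$, for large $T$,
$$Q\le-4h'\chi+C(\varepsilon h'\chi+t\mu)\le Ct\mu . \tag{6}$$

**Step 4: contradiction.** We have $Z_t=Au_t(x,t)-u_t(y,t)+\delta\varepsilon h\chi$. Multiply by $m(b)$ and use the equation at $x$ and at $y$. With (4) and Step 3 this gives
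$$m_0(\Lambda Z+\mu\sqrt\varepsilon)\le\varepsilon Q+S, \tag{7}$$
where
$$S=Af(a)-f(b)+A\big(m(b)-m(a)\big)u_t(x,t)+m(b)\delta\varepsilon h\chi .$$

If $a\ge\theta$, then $\chi=\chi'=\chi''=0$. So $A=1$, $Q=0$ and $a-b=Z$. Hence $S<m_0\Lambda Z$, contradicting (7).

If $a<\theta$, then $Af(a)\le f(a)$ because $f(a)\le0$. By (3) and $\varepsilon h\chi\le a-b$,
$$S\le(-2k+k+m_1\delta)(a-b)\le0 .$$
For large $T$, (6) gives $\varepsilon Q\le Ct\varepsilon\mu\le m_0\mu\sqrt\varepsilon$. Then (7) forces $Z\le0$, again a contradiction. ∎

## 4. The level at infinity

Theorem 1 and the definition of $\gamma$ imply:

**(P)** *For all $s<\gamma$ and $\rho>0$ there are arbitrarily large $t$ with $u(\cdot,t)\ge s$ on $B_\rho$.*

In particular, $\gamma=0$ if $u$ is bounded in some $L^q$ with $q<\infty$. The next lemma completes the proof of Theorem 2(a).

**Lemma 2.** *We have $\gamma\in\Gamma$. If $N\ge2$ and $f'(\gamma)<0$, then $F<F(\gamma)$ on $[0,\gamma)$.*

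*Proof.* We may assume $\gamma>0$. Choose $|x_n|,t_n\to\infty$ with $u(x_n,t_n)\to\gamma$. A subsequence of $u(x_n/2+\cdot,t_n+\cdot)$ converges to an entire solution $U\le\gamma$. Theorem 1 gives $U(\cdot,0)\equiv\gamma$. Hence $U_t(\cdot,0)=0$ and $f(\gamma)=0$.

It remains to exclude two cases, in which $s_0\in[0,\gamma)$:

(i) $F(s_0)>F(\gamma)$;

(ii) $N\ge2$, $f'(\gamma)<0$, and $F(s_0)=F(\gamma)=\max_{[0,\gamma]}F$.

Fix $\eta\in(0,1)$ so that on $[\gamma,\gamma+\eta]$ we have $F<F(s_0)$ in case (i), and $F\le F(s_0)$ in case (ii).

In case (i) let $\zeta\equiv-1$. In case (ii) choose a nontrivial compact interval $J\subset(s_0,\gamma)$ on which $F<F(s_0)$. Let $\zeta$ be smooth and nondecreasing, equal to $-1$ to the left of $J$ and to $1$ to its right. For small $\tau>0$ put
$$P=F(s_0)-F+\tau\zeta .$$
Then $P(s_0)<0$, and $P>0$ on $[\gamma,\gamma+\eta]$. In case (ii) we also have $P\ge\tau$ on $[\min J,\gamma+\eta]$, and $P\ge c>0$ on $J$ with $c$ independent of $\tau$.

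Let $s_1$ be the largest zero of $P$ in $(s_0,\gamma)$. Near $s_1$ we have $\zeta=-1$. So $f(s_1)=-P'(s_1)\le0$ and $F(s_0)-F(s_1)=\tau$. The latter gives $s_1\ge\tau/\|f\|_\infty$.

Solve $\psi'=-\sqrt{2P(\psi)}$ with $\psi(0)=\gamma+\eta$, and continue $\psi$ by the constant $s_1$ if it reaches that value. Then $\psi\in C^{1,1}$ and $\psi(\infty)=s_1$. Put $\rho=\tau^{-1/2}$ and $W(x)=\psi(|x|-\rho)$ for $|x|\ge\rho$. Where $W>s_1$,
$$\Delta W+f(W)=\tau\zeta'(W)-\frac{N-1}{|x|}\sqrt{2P(W)} .$$
This is nonpositive if $\zeta'(W)=0$. Otherwise we are in case (ii) and $W\in J$. Then $|x|\le\rho+(\gamma+\eta)/\sqrt{2\tau}$, so the right side is at most $C\tau-c\sqrt\tau<0$. Thus $W$ is a stationary supersolution.

Let $t_1=\rho/c_*$. For small $\tau$, Lemma 1 gives $u(x,t_1)\le Ce^{-\kappa t_1}\le s_1\le W(x)$ for $|x|\ge\rho$. By the definition of $\gamma$, also $u\le\gamma+\eta=W$ for $|x|=\rho$, $t\ge t_1$. Hence $u\le W$ for $|x|\ge\rho$, $t\ge t_1$. This gives $\gamma\le s_1$, a contradiction. ∎

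Since $\gamma\in\Gamma$, we have $f'(\gamma)\le0$. So in both (b) and (c) of Theorem 2,
$$f(\gamma)=0>f'(\gamma),\qquad F<F(\gamma)\ \text{ on }[0,\gamma). \tag{8}$$

**Lemma 3.** *Assume (8). There are $c_0,\delta,C>0$ such that, for large $t$,*
$$-Ce^{-\delta t}\le u(x,t)-\gamma\le Ce^{-\delta|x|}\qquad\text{for }|x|\le3c_0t .$$

*Proof.* Choose small $\eta,k>0$ with $f'\le-k$ on $[\gamma-\eta,\gamma+\eta]$. Choose $\delta_1>0$ with $\delta_1^2+m_1\delta_1\le k$. Each of $(u-\gamma)_+$ and $(\gamma-u)_+$ is a subsolution of
$$m(u)z_t=\Delta z-kz \tag{9}$$
in any region where it is at most $\eta$.

For some $\rho$ we have $u\le\gamma+\eta$ when $|x|,t\ge\rho$. Comparison for (9) gives, in this region,
$$u-\gamma\le\eta e^{-\delta_1(|x|-\rho)}+\eta e^{-\delta_1(t-\rho)} .$$
This yields the upper bound for any $c_0$.

The lower bound is trivial if $\gamma=0$. For $\gamma>0$ we use the subsolution of Aronson and Weinberger [AW]. By (8) we can choose $s\in(\gamma-\eta,\gamma)$ with $f(s)>0$ and $F<F(s)$ on $[0,s)$. Consider
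$$\psi''+\sigma\psi'+f(\psi)=0,\qquad\psi(0)=s,\quad\psi'(0)=0 .$$
For $\sigma=0$, the solution reaches $0$ at a finite point $\ell$, with $\psi'<0$ on $(0,\ell]$. By continuous dependence the same holds for some small $\sigma>0$. Extend $\psi$ by $s$ to the left of $0$ and by $0$ to the right of $\ell$. If $c_1,\rho_1>0$ satisfy $m_1c_1+(N-1)/\rho_1\le\sigma$, then
$$\psi\big(|x|-\rho_1-c_1(t-t_1)\big) \tag{10}$$
is a subsolution for $t\ge t_1$. By (P) it lies below $u$ at time $t_1$, for a suitable $t_1$. Hence $u\ge s$ for $|x|\le c_1(t-t_1)$.

Let $c_0=c_1/12$, let $t$ be large and let $|x|\le3c_0t$. Then $u\ge s$ at all points $(x',t')\in B_{c_0t}(x)\times[t/2,t]$. In this cylinder, $(\gamma-u)_+$ lies below the following supersolution of (9):
$$\eta e^{-\delta_1(t'-t/2)}+2\eta e^{-\delta_1c_0t/\sqrt N}\sum_{i=1}^N\cosh\big(\delta_1(x_i'-x_i)\big).$$
Evaluating at $(x,t)$ gives the lower bound. ∎

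## 5. Proof of Theorem 2(b) and (c)

For $m\equiv1$ one could now cut off and apply [FP], in the spirit of [DP]. We give a direct proof for general $m$. Case 1 below uses the gradient inequality idea of Simon [S]; compare [BJP].

### Localization

Take $\zeta\in C_c^\infty(B_{2c_0})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{c_0}$. Put
$$v(x,t)=\zeta(x/t)\,(u(x,t)-\gamma).$$
In this section we rename $m(\gamma+\cdot)$ and $f(\gamma+\cdot)$ as $m$ and $f$, and redefine $F$ accordingly. Thus again $f(0)=0>f'(0)$.

Interpolate Lemma 3 with the $C^{2+\alpha}$ bound and use the equation. For large $t$ and a smaller $\delta>0$ we obtain
$$m(v)v_t=\Delta v+f(v)+g,\qquad\|g(t)\|_2\le Ce^{-\delta t},$$
$$|v|+|\nabla v|+|D^2v|+|v_t|\le Ce^{-\delta|x|},\qquad v\ge-Ce^{-\delta t}.$$
The bound on $g$ holds because $g$ is supported in $|x|\ge c_0t$. It suffices to show that $v(t)$ converges uniformly to $0$ or to a ground state. Indeed, $u-\gamma=v$ on $B_{c_0t}$, and $u-v\to0$ uniformly if $\gamma=0$.

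The function $v$ is bounded in $C^{2+\alpha,1+\alpha/2}$. So its orbit is precompact in $X=H^2\cap C_b^2$, and $v_t$ is uniformly continuous in $t$ with values in $L^2$. The energy $E(v)=\int(\frac12|\nabla v|^2-F(v))$ is bounded and satisfies
$$\frac d{dt}E(v)\le-\frac{m_0}2\|v_t\|_2^2+Ce^{-2\delta t}.$$
It therefore has a limit $E_\infty$. For a large constant $C_1$ put
$$H(t)=E(v(t))-E_\infty+C_1e^{-2\delta t},\qquad D(t)=\|v_t(t)\|_2+e^{-\delta t}.$$
Then
$$-H'\ge cD^2,\qquad H>0,\qquad H(t)\to0. \tag{11}$$
It follows that $\|v_t\|_2\to0$. The $\omega$-limit set $\omega\subset X$ is thus compact and connected, and consists of nonnegative steady states of energy $E_\infty$.

By [LN], a positive steady state tending to $0$ at infinity is radial about some point, with negative radial derivative. (For $N=1$ this is elementary.) So each nonzero element of $\omega$ is a translate of some $\varphi_a$, the radial solution with $\varphi_a(0)=a$. The set
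$$I=\{\max\varphi:\varphi\in\omega\}$$
is a compact interval. If $I=\{0\}$ we are done.

### The linearized operator

Let $\varphi$ be a radial ground state and $L=\Delta+f'(\varphi)$. The essential spectrum of $L$ is $(-\infty,f'(0)]$. Decompose into spherical harmonics.

In degree one, $-\varphi'(r)>0$ is an eigenfunction with eigenvalue $0$. So $0$ is the top of the spectrum there and is simple. In higher degrees $L$ is therefore negative. A radial element of $\ker L$ is determined by its value at the origin. This gives two facts.

* **(L1)** $\ker L$ is spanned by $\partial_1\varphi,\dots,\partial_N\varphi$ and at most one radial function.
* **(L2)** $-\langle Lw,w\rangle\ge c\|w\|_{H^1}^2$ for all odd $w\in H^1$ with $\int m(\varphi)\,w\,\nabla\varphi=0$.

### Case 1: $I$ has an interior point $a_*$

We show that this is impossible. After a translation, $\varphi:=\varphi_{a_*}\in\omega$.

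For $a,b$ near $a_*$, the functions $\varphi_a,\varphi_b$ are radially decreasing ground states. Outside a fixed ball they take values in an interval where $f'\le-k<0$. The maximum principle gives
$$|\varphi_a-\varphi_b|\le C|a-b|e^{-\sqrt k|x|}.$$
Solutions of the radial ODE depend in a $C^1$ way on $a$. Hence the injective map $(a,z)\mapsto\varphi_a(\cdot-z)$ is $C^1$ into $L^2$ near $(a_*,0)$.

Let $\mathcal M$ be the image of a small closed neighbourhood of $(a_*,0)$. It consists of critical points of $E$ with energy $E_\infty$. The function $\partial_a\varphi_a|_{a=a_*}$ is a nonzero radial element of $\ker L$. By (L1), the tangent space of $\mathcal M$ at $\varphi$ equals $\ker L$.

Suppose $\|v(t)-\varphi\|_2\le r$, and let $o(1)$ refer to $r\to0$. Let $\tilde\varphi\in\mathcal M$ be an $L^2$-nearest point to $v(t)$, and put $w=v(t)-\tilde\varphi$. By precompactness, $v(t)$ and $\tilde\varphi$ are uniformly $o(1)$-close to $\varphi$. Therefore
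$$\|\Delta v+f(v)-Lw\|_2\le o(1)\|w\|_2 .$$
Since $w$ is orthogonal to the tangent space at $\tilde\varphi$, its projection $\Pi w$ onto $\ker L$ has norm $o(1)\|w\|_2$. The Fredholm estimate $\|w\|_{H^2}\le C(\|Lw\|_2+\|\Pi w\|_2)$ now gives, for a fixed small $r$,
$$\|w\|_{H^2}\le C\|\Delta v+f(v)\|_2\le CD .$$
As $|E(v)-E(\tilde\varphi)|\le C\|w\|_{H^1}^2$, we get $H\le CD^2$. By (11),
$$\|v_t\|_2\le-C_2(\sqrt H)'\qquad\text{whenever }\|v(t)-\varphi\|_2\le r .$$
Choose $t_1$ with $\|v(t_1)-\varphi\|_2+C_2\sqrt{H(t_1)}<r$. After time $t_1$ the orbit never leaves this neighbourhood, and it has finite length in $L^2$. So $\omega$ is a single point, a contradiction.

### Case 2: $I=\{a\}$ with $a>0$

Now $\omega$ consists of translates of $\varphi=\varphi_a$, and we must show that the centre converges. The matrix $\int m(\varphi)\nabla\varphi\otimes\nabla\varphi$ is positive definite. By the implicit function theorem there is a $C^1$ curve $z(t)$, defined for large $t$, such that
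$$V(\cdot,t):=v(\cdot+z(t),t)\to\varphi\ \text{ in }X,\qquad\int m(\varphi)\,V\,\nabla\varphi=0 .$$
Let $\check V(x,t)=V(-x,t)$ and $w=V-\check V$. Then $w$ satisfies the hypotheses of (L2).

Write $\mathcal N(V)=(\Delta V+f(V))/m(V)$. Up to an error that is $O(e^{-\delta t})$ in $L^2$,
$$w_t=\mathcal N(V)-\mathcal N(\check V)+\dot z\cdot\nabla(V+\check V).$$
Since $\mathcal N(\check V)\to0$ uniformly as $t\to\infty$,
$$m(V)\big(\mathcal N(V)-\mathcal N(\check V)\big)=\Delta w+f(V)-f(\check V)-\big(m(V)-m(\check V)\big)\mathcal N(\check V)=Lw+o(1)w .$$
Also $m(\varphi)/m(V)\to1$ in $W^{1,\infty}$. Hence
$$m(\varphi)w_t=Lw+2m(\varphi)\,\dot z\cdot\nabla\varphi+\mathcal R,\qquad\|\mathcal R\|_{H^{-1}}\le o(1)\big(\|w\|_{H^1}+|\dot z|\big)+Ce^{-\delta t}.$$
Testing with $\nabla\varphi$ gives
$$|\dot z|\le o(1)\|w\|_{H^1}+Ce^{-\delta t}.$$
Testing with $w$ and using (L2) then gives
$$\frac d{dt}\int m(\varphi)w^2\le-c\|w\|_{H^1}^2+Ce^{-2\delta t}.$$
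So $\|w(t)\|_2$ decays exponentially, and so does $\int_t^{t+1}\|w\|_{H^1}^2$. Thus $\dot z$ is integrable and $z(t)$ has a limit $z_\infty$. Therefore $v(t)\to\varphi(\cdot-z_\infty)$ in $X$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

**Lemma 4.** *Two bounded solutions $u_1\le u_2$ of (1) with different initial data cannot both converge uniformly to ground states.*

*Proof.* Suppose the limits are $\varphi_1\le\varphi_2$.

Assume first that they differ. Then $\varphi_1<\varphi_2$, so no translate of $\varphi_1$ equals $\varphi_2$. The set of $z$ with $\varphi_1(\cdot-z)\le\varphi_2$ is nonempty and closed. It is also open. Indeed, the inequality is strict, so it persists on a large ball for nearby $z$. Outside that ball both functions take values where $f'<0$, and the maximum principle applies. So the set is all of $\mathbb R^N$, which is absurd.

Hence $\varphi_1=\varphi_2=\varphi$. The difference $w=u_2-u_1>0$ solves $m(u_2)w_t=\Delta w+c(x,t)w$. Here $c\to f'(\varphi)$ uniformly, because $\partial_tu_1\to0$ uniformly. Since $\partial_1\varphi\in\ker L$ changes sign, the top of the spectrum of $L$ is positive. So $L$ has a positive principal Dirichlet eigenvalue on a large ball. For large $t$, a small multiple of the eigenfunction is a stationary subsolution lying below $w$. This contradicts $w\to0$. ∎

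In case (C) we pass to $u=G(w)$, where $G'(w)=\sqrt{1+2w^2}$. Then
$$\frac c{1+s}\le m(s)\le\frac C{1+s},\qquad\lim_{s\to\infty}\frac{f(s)}{s^q}=c_p>0,\qquad 0<q:=\frac{p-1}2<\frac{N+2}{(N-2)_+}.$$

In all three cases let $u_\lambda$ be the corresponding solution of (1). It tends to $0$ uniformly if and only if $\sup u_\lambda(\cdot,t)<\beta$ at some time. By comparison and continuous dependence, this happens exactly for $\lambda$ in an open interval $(0,\lambda_*)$ with $\lambda_*>0$.

**Case (A).** All solutions are bounded, $\Gamma=\{0,1\}$, and $F<F(1)$ on $[0,1)$. There is no ground state based at $1$, since $f<0$ above $1$. By Theorem 2, each solution converges to $0$, to a ground state, or to $1$.

Let $\lambda_*<\infty$. If $u_{\lambda_*}\to1$, then for some $\lambda<\lambda_*$ the solution $u_\lambda$ lies above a subsolution (10). This is impossible. So $u_{\lambda_*}$ converges to a ground state. By Lemma 4, $u_\lambda\to1$ for all $\lambda>\lambda_*$.

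**Cases (B) and (C).** Here $\Gamma=\{0\}$.

*Step 1. There are $A_0,\ell_0$ such that any solution with $u\ge A_0$ on $B_{\ell_0}$ at some time blows up in finite time.*

In (B) this is Kaplan's classical argument: test with the first Dirichlet eigenfunction of $B_1$.

In (C), choose $0<r<\min\{q,1\}$ and $j\in(1,2)$ with $r+1/j>1$. Then $f(s)\ge s^r-C$ and $m(s)\le Cs^{-1/j}$. For an increasing function $A(t)\ge A_0$ put
$$U=A\,\xi_+^j,\qquad\xi=1-\frac{|x|^2}{\Lambda A^{1-r}} .$$
Where $\xi>0$,
$$\Delta U+U^r=A^r\xi^{j-2}\Big[\Lambda^{-1}\big(4j(j-1)(1-\xi)-2Nj\xi\big)+\xi^{jr+2-j}\Big].$$
For a fixed large $\Lambda$, the bracket is positive for all $\xi\in[0,1]$. Since $\xi^{j-2}\ge1$, taking $A_0$ large gives
$$\Delta U+f(U)\ge cA^r\xi^{j-2}.$$
Also $0\le U_t\le3\dot A\xi^{j-1}$, so $m(U)U_t\le C\dot AA^{-1/j}\xi^{j-2}$. Hence the $C^1$ function $U$ is a weak subsolution if $\dot A=c'A^{r+1/j}$ with $c'$ small. It blows up in finite time. Take $\ell_0^2=\Lambda A_0^{1-r}$.

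*Step 2. We have $\lambda_*<\infty$.*

By translation and comparison, we may assume in this step that $\phi$ is radially nonincreasing. If $\lambda<\lambda_*$, Step 1 then gives $u_\lambda\le A_0$ outside $B_{\ell_0}$. Take $0\le\zeta\in C_c^\infty$ equal to $1$ on $B_{\ell_0}$, and let $Y=\int\Phi(u_\lambda)\zeta$. Since $f\ge\Phi-C$,
$$Y'=\int u_\lambda\Delta\zeta+\int f(u_\lambda)\zeta\ge Y-C,$$
with $C$ independent of $\lambda$. As $Y$ is bounded, $Y(0)\le C$. This bounds $\lambda$, because $\Phi(\infty)=\infty$.

*Step 3. The solutions $u_\lambda$ with $\lambda<\lambda_*$ are uniformly bounded.*

On a fixed interval $[0,t_0]$ this follows by comparison with the ODE. In (B), every global nonnegative solution satisfies $u\le C(1+t^{-1/(p-1)})$ with a universal $C$. This is the estimate of [PQS], which holds for all subcritical $p$ by the Liouville theorem of [Q].

In (C) we adapt the scaling argument of Giga [G]. The limiting parabolic equation is degenerate, so we average over a long time interval. Since $E(u_\lambda(t))\ge0$ for large $t$, the energy inequality gives
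$$\int_0^\infty\!\!\int m(u_\lambda)(\partial_tu_\lambda)^2\le C\qquad(\lambda<\lambda_*).$$
Suppose $M_n=\sup u_{\lambda_n}\to\infty$ for some $\lambda_n<\lambda_*$. Choose $(x_n,t_n)$ with $u_{\lambda_n}(x_n,t_n)\ge M_n/2$. Then $t_n\ge t_0$ for large $n$. Put $\tau_n=(\log M_n)^2$ and
$$U_n(y,s)=M_n^{-1}u_{\lambda_n}\big(x_n+M_n^{(1-q)/2}y,\ t_n+M_n^{-q}s\big),\qquad-\tau_n\le s\le0 .$$
Then $0\le U_n\le1$ and
$$\partial_s\Phi(M_nU_n)=\Delta U_n+f_n(U_n), \tag{12}$$
where $f_n(a)=M_n^{-q}f(M_na)\to c_pa^q$ uniformly on $[0,1]$. Since $m\ge c/M_n$ on $[0,M_n]$, scaling gives
$$\iint(\partial_sU_n)^2\le CM_n^{-\sigma},\qquad\sigma=1+q-\tfrac N2(q-1)>0 .$$
Let $\bar U_n$ be the average of $U_n$ over $s\in[-\tau_n,0]$. Then
$$\sup_s\|U_n(s)-\bar U_n\|_2^2\le C\tau_nM_n^{-\sigma}\to0 .$$

The time average of the left side of (12) is $O(\tau_n^{-1}\log M_n)$, which tends to $0$. So $\Delta\bar U_n$ is uniformly bounded. A subsequence of $\bar U_n$ converges locally uniformly to a solution $0\le W\le1$ of $\Delta W+c_pW^q=0$ on $\mathbb R^N$.

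If $q>1$, then $W=0$ by the Liouville theorem of Gidas and Spruck [GS] (by superharmonicity when $N\le2$). If $q\le1$, then $-\Delta W\ge c_pW$, and testing with the first eigenfunction of a large ball gives $W=0$. Thus $U_n\to0$ in $L^2(B_1\times(-1,0))$.

Where $U_n>1/4$, the coefficient $M_nm(M_nU_n)$ lies between two fixed positive constants. So $z_n=(U_n-\frac14)_+^3$ satisfies $\partial_sz_n\le a_n\Delta z_n+C$ with $c\le a_n(y,s)\le C$. Apply the local maximum principle for nondivergence operators [L, Chapter VII] on $Q_\rho=B_\rho\times(-\rho^2,0]$, $\rho<1$:
$$4^{-3}\le z_n(0,0)\le C\Big(\frac1{|Q_\rho|}\iint_{Q_\rho}z_n^{N+1}\Big)^{1/(N+1)}+C\rho^2 .$$
Letting $n\to\infty$ and then $\rho\to0$ gives a contradiction.

*Step 4. Conclusion.*

By Step 3 and continuous dependence, $u_{\lambda_*}$ is global and bounded. It does not tend to $0$. By Theorem 2 it converges uniformly to a ground state.

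Let $\lambda>\lambda_*$. Choose $K>\max\{A_0,\sup u_{\lambda_*}\}$ with $F(K)>0$, and put
$$\tilde f(s)=f(s)\big(1-(s-K)_+^2\big)\le f(s).$$
This nonlinearity is bistable as in (A), with upper zero $K+1$. The corresponding solution $\tilde u_\lambda$ of (1) is bounded, and $\tilde u_\lambda\ge\tilde u_{\lambda_*}=u_{\lambda_*}$. By Theorem 2 and Lemma 4, $\tilde u_\lambda\to K+1$ locally uniformly.

If $u_\lambda$ were global, then $u_\lambda\ge\tilde u_\lambda\ge A_0$ on $B_{\ell_0}$ at some time, contradicting Step 1. Hence $u_\lambda$ blows up in finite time. ∎
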